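\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thmintro}{\bf Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\df}{\mathrm d}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ch}{\mathsf C}
\newcommand{\Sh}{\mathsf S}

\begin{document}

\title{Yamabe Solitons with Two Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Maeta classified the complete steady and shrinking gradient Yamabe solitons on warped products $\Real\times_\vphi N^{n-1}$. We drop the gradient hypothesis and the warped product structure, and study all complete solitons on $\Real\times N$, with $N$ closed, whose vector field generates the translations. The steady ones are scalar flat. A conformal class contains a shrinker with a conical end if and only if it contains a cone of positive scalar curvature. In the class of a product with Einstein fiber, every shrinker is gradient if $n=3$, and in higher dimensions if a volume condition holds. For every $n\geq4$ we construct conformally flat shrinkers showing that this condition cannot be omitted.
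\end{abstract}
\maketitle

\section{Introduction}

Self-similar solutions are the natural models for singularities of the Yamabe flow on non-compact manifolds. They come from \emph{Yamabe solitons}, that is, Riemannian manifolds $(M^n,g)$ with a vector field $X$ and a constant $\rho$ such that
\begin{equation}\label{soliton}
\tfrac12\mathcal L_Xg=(R-\rho)g,
\end{equation}
where $R$ denotes the scalar curvature. The soliton is \emph{steady} if $\rho=0$, a \emph{shrinker} if $\rho>0$, and \emph{gradient} if $X$ is a gradient field. We always assume $n\geq3$.

Following Daskalopoulos and Sesum \cite{DS}, Cao, Sun and Zhang \cite{CSZ} proved that a complete gradient soliton with $X\not\equiv0$ is either rotationally symmetric on $\Real^n$ or of the form
\begin{equation}\label{warped}
M=\Real\times N,\qquad g=\df r^2+\vphi(r)^2\bar g,\qquad X=\vphi\,\partial_r,
\end{equation}
where $\bar g$ has constant scalar curvature $\bar R$. The second case leads to an ordinary differential equation, with the following outcome.

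\begin{thmintro}[He \cite{He}, Maeta \cite{Maeta}]
A complete steady soliton of the form \eqref{warped} has constant $\vphi$. A complete shrinker of this form with non-constant $\vphi$ exists if and only if $\bar R>(n-1)(n-2)\rho^2$, and it is unique up to translation.
\end{thmintro}

The steady case with $R\geq0$ and the construction of the shrinkers are in \cite{He}, where the threshold is written in a form that agrees with the one above for the normalized value of $\rho$ used in the proof. Maeta removed the sign assumption, proved that the threshold is optimal, and classified all complete gradient solitons.

In this paper we ask what remains true when $X$ is not a gradient. With $\df t=\df r/\vphi$, the soliton \eqref{warped} becomes $g=\vphi^2(\df t^2+\bar g)$, $X=\partial_t$. From now on
\[
M=\Real\times N\ni(t,y),\qquad N\text{ is closed and connected},\qquad X=\partial_t,
\]
and \emph{nothing is assumed about the form of $g$}. If $g$ solves \eqref{soliton} and $\vphi=|X|_g$, then $g_0=\vphi^{-2}g$ is invariant under the translations $\Phi_s(t,y)=(t+s,y)$. Hence
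\begin{equation}\label{general}
g=\vphi(t,y)^2g_0,\qquad g_0=(\df t+\theta)^2+\bar g
\end{equation}
for some one-form $\theta$ and some metric $\bar g$ on $N$. The steady case stays rigid.

\begin{thm}\label{thmsteady}
Every complete steady soliton on $M$ is scalar flat, and $X$ is a Killing field.
\end{thm}

For $\rho>0$, a \emph{$\rho$-cone} is a metric $e^{-2\rho t}h(y)g_0$ with $h$ smooth and positive. For $\theta=0$ and $h=1$ this is the usual cone $\df r^2+\rho^2r^2\bar g$. We call the end $M_\pm=\{\pm t\geq0\}$ \emph{cylindrical} if $\log\vphi$ is bounded on it. We call $M_-$ \emph{conical} if $e^{2\rho s}\Phi_s^*g$ converges in $C^\infty_{\rm loc}$ to a $\rho$-cone as $s\to-\infty$.

\begin{thm}\label{thmexist}
Every complete shrinker on $M$ has $R>0$, and its end $M_-$ is cylindrical or conical. For any $\rho>0$ and any $g_0$ as in \eqref{general}, the following are equivalent.
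\begin{enumerate}
\item The conformal class $[g_0]$ contains a $\rho$-cone of positive scalar curvature.
\item It contains a complete shrinker with constant $\rho$ for which $|X|$ is unbounded on $M_-$.
\item It contains a complete shrinker with constant $\rho$ for which $M_-$ is conical and $M_+$ is cylindrical.
\end{enumerate}
For $g_0=\df t^2+\bar g$, with $\bar g$ arbitrary, they hold if and only if the lowest eigenvalue $\lambda$ of $-\frac{4(n-1)}{n-2}\Delta_{\bar g}+\bar R$ satisfies
\[
\lambda>(n-1)(n-2)\rho^2.
\]
\end{thm}

By \cite{CSZ}, these shrinkers cannot be gradient unless $g_0$ is a product with constant scalar curvature. For Einstein fibers we also obtain uniqueness in the whole conformal class.

\begin{thm}\label{thmunique}
Let $\bar g$ be Einstein and let $g$ be a complete shrinker conformal to $\df t^2+\bar g$. If $n\geq4$, assume that
\begin{equation}\label{volume}
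\liminf_{t\to+\infty}\operatorname{Vol}_g([t,t+1]\times N)<\infty .
\end{equation}
Then the soliton is gradient. Either $\vphi$ is constant, or $\bar R>(n-1)(n-2)\rho^2$ and $g$ is a translate of the shrinker of \cite{He}.
\end{thm}

It is natural to expect \eqref{volume} to be superfluous, as it is for $n=3$. This is false in every higher dimension.

\begin{thm}\label{thmexample}
For each $n\geq4$ there is $\rho_n>0$ such that, for $0<\rho\leq\rho_n$, the conformal class of the unit cylinder $\Real\times\sph^{n-1}$ contains a complete non-gradient shrinker with constant $\rho$. Its end $M_-$ is conical. As $t\to+\infty$, the function $|X|$ stays bounded over the equator and tends to infinity over the two poles.
\end{thm}

\begin{cor}
All complete shrinkers with $X=\partial_t$ that are conformal to the round cylinder are gradient if and only if $n=3$.
\end{cor}

Let us outline the proofs. The solitons are traveling waves of a fast diffusion equation, as in the rotationally symmetric setting of \cite{DPKS}. We first prove $R\geq0$ with no growth assumption. Together with a Hardy inequality and a monotone energy, this gives the a priori bounds that replace the phase plane analysis of \cite{He}. Existence follows from a fixed point argument on finite cylinders. For uniqueness we rewrite the moving spheres inequality on $\Real^n\setminus\{0\}$ (compare \cite{JLX,Ye}) as an inequality between two points, which makes sense for any fiber. We prove it by a maximum principle in the spirit of \cite{AC,AX}. Theorem \ref{thmexample} is proved with barriers.

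\begin{rem}
Our setting covers every connected soliton with at least two ends whose vector field is complete and has an orbit with non-compact closure. Indeed, the conformal group of a manifold not conformal to $\sph^n$ or $\Real^n$ acts properly \cite{Ferrand}. So $X$ generates a proper $\Real$-action and $M=\Real\times N$. If $N$ were non-compact, $M$ would have one end.
\end{rem}

\begin{rem}
The equation for \eqref{warped} involves $N$ only through $n$ and $\bar R$, and every value of $\bar R$ is attained by a closed space form. So Theorems \ref{thmsteady}--\ref{thmunique} contain the theorem of He and Maeta, also for non-compact fibers. Expanding solitons are not considered here.
\end{rem}

Section 2 derives the equation and proves $R\geq0$. Section 3 treats steady solitons. Section 4 contains the proofs of Theorems \ref{thmexist}, \ref{thmunique} and \ref{thmexample}.

\section{Preliminaries}

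Fix $g_0$ and $\rho\geq0$. The symbols $\nabla$, $\Delta$, $R_0$ refer to $g_0$, and barred symbols refer to $\bar g$. Integrals use the measures of $\bar g$ and $g_0$; the latter is $\df t\,\df v_{\bar g}$. Put
\[
k=\frac{n-2}2,\quad p=\frac{n+2}{n-2},\quad a=\frac{4(n-1)}{n-2},\quad L=-a\Delta+R_0,\quad u=\vphi^k,
\]
so that $u^{p-1}=\vphi^2$, $u^{p+1}=\vphi^n$ and $Lu=Ru^p$. Equation \eqref{soliton} says that $R=\rho+\vphi_t/\vphi$, or equivalently
\begin{equation}\label{pde}
Lu=\rho u^p+k^{-1}u^{p-1}u_t .
\end{equation}
A \emph{solution} is always smooth and positive, but need not define a complete metric. Where $u$ is bounded, \eqref{pde} is a linear equation with bounded coefficients. There the Harnack inequality and interior estimates bound all derivatives of $\log u$ of positive order. The variation of scalar curvature along the conformal field $X$ gives
\begin{equation}\label{eqR}
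(n-1)\Delta_gR+\tfrac12R_t+R(R-\rho)=0.
\end{equation}

With $\omega=1+|\theta|^2$ we have
\begin{equation}\label{laplace}
\begin{aligned}
|\nabla u|^2&=u_t^2+|\bar\nabla u-u_t\theta|^2,\\
\Delta u&=\omega u_{tt}-\langle\theta,\bar\nabla u_t\rangle-\overline{\dv}(u_t\theta)+\bar\Delta u .
\end{aligned}
\end{equation}
Define the energy
\[
E(t)=\int_N\Big(\frac a2\big(\omega u_t^2-|\bar\nabla u|^2\big)-\frac12R_0u^2+\frac{\rho}{p+1}u^{p+1}\Big).
\]
Multiplying \eqref{pde} by $u_t$ and integrating over $N$ gives
\begin{equation}\label{energy}
E'=-\frac1k\int_Nu^{p-1}u_t^2\leq0.
\end{equation}

Let $\lambda$ be the lowest eigenvalue of $-a\bar\Delta+R_0$ on $N$, with eigenfunction $\psi>0$. Adding a function of $y$ to $t$ changes $\theta$ by an exact form and does not affect Theorems \ref{thmsteady} and \ref{thmexist}. So we may assume that $\overline{\dv}(\psi^2\theta)=0$, and we normalize $\int_N\omega\psi^2=1$. For any function $z$ on $M$,
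\begin{equation}\label{ground}
\psi L(\psi z)=-a\dv(\psi^2\nabla z)+\lambda\psi^2z,\qquad
\int_N\dv(\psi^2\nabla z)=\frac{\df^2}{\df t^2}\int_N\omega\psi^2z,
\end{equation}
and $\dv(\psi^2\nabla z)=\omega\psi^2z''$ if $z=z(t)$. Set
\[
\ell(t)=\int_N\omega\psi^2\log(u/\psi),\qquad A(t)=\int_N\psi^2\vphi^2 .
\]
Multiplying \eqref{pde} by $\psi^2/u$ and integrating, we find $c>0$ with
\begin{equation}\label{log}
\big(a\ell'+\tfrac12A\big)'+\rho A-\lambda\int_N\psi^2=-a\int_N\psi^2|\nabla\log(u/\psi)|^2\leq-c\,(\ell')^2 .
\end{equation}

A solution on $M$ generates an ancient Yamabe flow $U^{2/k}g_0$, $\tau<0$. For $\rho=0$ we take $U=u(t-\tau/2,y)$, and for $\rho>0$ we take
\begin{equation}\label{flow}
U(t,y,\tau)=(-\rho\tau)^{k/2}\,u\Big(t+\frac{\log(-\rho\tau)}{2\rho},y\Big).
\end{equation}
In both cases $\partial_\tau U^p=-\frac{kp}2LU$.

\begin{prop}\label{proppos}
If \eqref{pde} has a solution on $M$, then $\lambda\geq0$, with strict inequality when $\rho>0$. Every solution on $M$ has $R\geq0$.
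\end{prop}

\begin{proof}
Suppose $\lambda\leq0$. By \eqref{log}, $F=a\ell'+A/2$ is non-increasing. If $F$ became negative, then $a\ell'\leq F<0$ would give $F'\leq-ca^{-2}F^2$, and $F$ would blow up in finite time. So $F\geq0$. This forces $\lambda=0$, and if $\rho>0$ it also forces $\int_0^\infty A<\infty$. In the latter case $a\ell'\geq-A/2$ bounds $\ell$ from below for $t\geq0$. By Jensen's inequality $A$ is then bounded away from zero, a contradiction.

For the last claim we combine the comparison argument of Herrero and Pierre \cite{HP} with the scaling argument of B\'enilan and Crandall \cite{BC}. Let $\tau_0<0$ and $\mu>1$. Then
\[
U_\mu(\tau)=\mu^{-1/(p-1)}U(\tau_0+\mu(\tau-\tau_0))
\]
solves the same equation as $U$, and $U_\mu(\tau_0)<U(\tau_0)$. Let $\chi\geq0$ be a cutoff equal to one near $0$, let $q=p/(p-1)$, and put $\eta=\psi\chi(t/T)^{2q}$. Since $\lambda\geq0$, \eqref{ground} gives $-L\eta\leq CT^{-2}\eta^{1/p}$. Let $Y(\tau)=\int_M(U_\mu^p-U^p)_+\eta$. The inequalities of Kato and H\"older, with $(U_\mu-U)_+^p\leq(U_\mu^p-U^p)_+$, give
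\[
Y'\leq CT^{-2}\int_M(U_\mu-U)_+\eta^{1/p}\leq CT^{-2+1/q}\,Y^{1/p}.
\]
As $Y(\tau_0)=0$, we get $Y\leq C(\tau-\tau_0)^qT^{1-2q}$. Letting $T\to\infty$ shows that $U_\mu\leq U$ for $\tau\geq\tau_0$, as long as $U_\mu$ is defined. Differentiation at $\mu=1$ yields $(p-1)(\tau-\tau_0)U_\tau\leq U$. Letting $\tau_0\to-\infty$ gives $U_\tau\leq0$, that is, $LU\geq0$.
\end{proof}

\begin{lem}\label{lemend}
Let $\lambda>0$, and let $u$ be a solution on $M$ that is bounded on one of the ends $M_\pm$. Then either $\rho>0$ and this end is cylindrical, or $u\to0$ along it. In the second case $g$ is incomplete, and on this end $u\leq CB$ for every positive function $B=e^{-\kappa|t|}b(y)$ with $LB>0$.
\end{lem}

\begin{proof}
On this end $|\nabla\log u|$ and $E$ are bounded. By \eqref{energy}, every limit of translates of $u$ along the end is a non-negative solution $u_\infty$ of $Lu_\infty=\rho u_\infty^p$ that does not depend on $t$. Integration against $\psi$ shows that either $u_\infty=0$ or $\rho\max u_\infty^{p-1}\geq\lambda$. The set of limit points of $\max_Nu(t,\cdot)$ is connected, so the alternative follows.

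Suppose $u\to0$. The operator $\mathcal P=L-\vphi^2(\rho+k^{-1}\partial_t)$ annihilates $u$, while $\mathcal P\psi>0$ and $\mathcal PB>0$ for $|t|\geq t_0$ if $t_0$ is large. So $(u-CB)/\psi$ has no positive local maximum in $|t|>t_0$. Choosing $C$ with $u\leq CB$ for $|t|\leq t_0$ gives $u\leq CB$ on the whole end. We may take $B=e^{-\kappa|t|}\psi$ with $\kappa>0$ small. Hence $\vphi$ decays exponentially and $g$ is incomplete.
\end{proof}

\section{Steady Yamabe solitons}

The steady case follows directly from the results of Section 2.

\begin{proof}[Proof of Theorem \ref{thmsteady}]
By Proposition \ref{proppos} we have $\lambda\geq0$ and $u_t=kRu\geq0$. Thus $u$ is bounded on $M_-$, and Lemma \ref{lemend} together with completeness excludes $\lambda>0$. For $\lambda=0$, \eqref{ground} gives
\[
-a\frac{\df^2}{\df t^2}\int_N\omega\psi u=\int_N\psi Ru^p\geq0 .
\]
A positive concave function on $\Real$ is constant. Hence $R=0$, and $X$ is Killing by \eqref{soliton}.
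\end{proof}

\section{Yamabe shrinkers}

In this section $\rho>0$. The inequality $R\geq0$ now means that
\begin{equation}\label{mono}
e^{\rho t}\vphi\ \text{ is non-decreasing in }t .
\end{equation}
We write $V(t)=\int_N\vphi^n$. For a solution on $M$ we put
\[
h(y)=\lim_{t\to-\infty}e^{2\rho t}\vphi(t,y)^2,
\]
which is a bounded non-negative function.

\subsection{The geometry of the ends}

We start with a local estimate. By \eqref{mono}, the relevant dimension is $n-1$ rather than $n$.

\begin{lem}\label{lemlocal}
Let $u$ be a solution on $[t,t+1]\times N$ with $R\geq0$. If $\int_N\vphi(t+1,\cdot)^s\leq B$ for some $s>n-1$, then $u(t,\cdot)\leq C(g_0,\rho,s,B)$.
\end{lem}

\begin{proof}
Let $m(r)$ be the maximum of $u$ on $[t,r]\times N$. Choose $q$ with $n-1<2q<s$, and then $\gamma\in(0,1)$ with $2q(1+k\gamma)\leq s$. By \eqref{mono}, $\int_N\vphi^s\leq C$ on all slices. Since $u^p=u^{1-\gamma}\vphi^{2+k\gamma}$, every slice of $[t,r]\times N$ satisfies
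\[
\|u\|_{L^{2q}(N)}+\|u^p\|_{L^q(N)}\leq Cm(r)^{1-\gamma}.
\]
Given $[r,r+\delta]\subset[t,t+1]$, take $\chi\geq0$ supported in $(r,r+\delta)$ with $\int\chi=1$ and $\int(|\chi'|+|\chi''|)\leq C\delta^{-2}$. Multiply \eqref{pde} by $\chi$, integrate in $t$, and move all $t$-derivatives onto $\chi$. By \eqref{laplace}, the function $\tilde u=\int\chi u\,\df t$ satisfies $\bar\Delta\tilde u=f_0+\overline{\dv}f_1$, where
\[
\|\tilde u\|_{L^{2q}}+\|f_0\|_{L^q}+\|f_1\|_{L^{2q}}\leq C\delta^{-2}m(r+\delta)^{1-\gamma}.
\]
As $2q>\dim N$, the left side controls $\max\tilde u$ by \cite[Theorem 8.17]{GT}. Also $m(r)\leq C\max\tilde u$ by \eqref{mono}. For $r_j=t+1-2^{-j}$ we obtain $m(r_j)\leq C4^jm(r_{j+1})^{1-\gamma}$. Since $m(t+1)$ is finite, iteration gives $m(t)\leq\prod_{j\geq0}(C4^j)^{(1-\gamma)^j}<\infty$.
\end{proof}

\begin{prop}\label{propbound}
Let $u$ be a solution on $M$.
\begin{enumerate}
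\item If $E$ is bounded below, or \eqref{volume} holds, or $n=3$, then $u$ is bounded on $M_+$.
\item If $h=0$ almost everywhere, then $u(t,\cdot)$ is bounded by a constant depending only on $g_0$, $\rho$ and a lower bound for $E(t+2)$. In particular $u$ is bounded on $M_-$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W=R\vphi^2\geq0$. For compactly supported $\eta$, testing $Lu=Wu$ with $\eta^2/u$ gives
\[
\int_MW\eta^2+a\int_M|\nabla\eta-\eta\nabla\log u|^2=\int_M\big(a|\nabla\eta|^2+R_0\eta^2\big)=:Q(\eta).
\]
So $\beta(t)=1+\int_N|\nabla\log u|^2$ satisfies $\int_t^{t+1}\beta\leq C(g_0)$. Moreover
\[
\vphi^2-e^{-2\rho t}h=2\int_0^\infty e^{-2\rho s}W(t-s,\cdot)\,\df s .
\]
As $Q$ is translation invariant, we obtain the Hardy inequality
\begin{equation}\label{hardy}
\rho\int_M(\vphi^2-e^{-2\rho t}h)\,\eta^2\leq Q(\eta).
\end{equation}

Fix $\delta>0$ with $e^{-2\rho\delta}>2/(p+1)$, and $\chi$ supported in $(0,\delta)$ with $\int\chi^2=1$. Apply \eqref{hardy} to $\eta(t',y)=\chi(t'-t)u(t,y)$. Since $e^{2\rho t}\vphi^2-h$ is non-negative and non-decreasing, and $\int\chi\chi'=0$, we get
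\[
\rho e^{-2\rho\delta}V(t)\leq\int_N\big(a|\bar\nabla u|^2+R_0u^2\big)+C\big(1+e^{-2\rho t}\|h\|_\infty\big)\int_Nu^2 .
\]
Now let $t\geq0$, or let $t$ be arbitrary if $h=0$ almost everywhere. Young's inequality gives $2E+cV\leq a\int_N\omega u_t^2+C$ with $c>0$. Put $\eps=1/(n\rho)$. Distinguishing large and small values of $u$, we have $a\omega\leq\eps k^{-1}u^{p-1}+Cu^{-2}$. By \eqref{energy} it follows that
\begin{equation}\label{key}
\eps E'+2E+cV\leq C\beta,
\end{equation}
with constants depending only on $g_0$, $\rho$ and $\|h\|_\infty$. Integrating over $[t,t+1]$ and using \eqref{mono}, we obtain, with a smaller $c$,
\begin{equation}\label{Vbound}
cV(t)\leq C+\eps E(t)-(2+\eps)E(t+1).
\end{equation}

We first prove (2). By \eqref{key}, $(e^{2n\rho t}E)'\leq Ce^{2n\rho t}\beta$. For $t\leq0$, \eqref{mono} gives $E\leq C_ue^{-n\rho t}\beta$ with a constant $C_u$ depending on $u$. Hence $\liminf_{t\to-\infty}e^{2n\rho t}E\leq0$, and integration from $-\infty$ yields $E\leq C(g_0,\rho)$. Now (2) follows from \eqref{Vbound} and Lemma \ref{lemlocal} with $s=n$.

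We turn to (1). If $E$ is bounded below, it is bounded on $[0,\infty)$, and we conclude in the same way. If \eqref{volume} holds, then $V(t_j)\leq C$ for some $t_j\to\infty$. By Lemma \ref{lemlocal} and \eqref{mono}, $u\leq C$ on $[t_j-3,t_j-1]\times N$. So $E(t_j-2)$ is bounded, and $E$ is bounded below.

Finally let $n=3$, so that $u=\vphi^{1/2}$. By \eqref{hardy}, the integrals of $u$ over the slabs $[t,t+1]\times N\subset M_+$ are bounded. Testing $Lu\geq0$ with a cutoff shows the same for $Lu$. Since $(e^{kp\rho t}u^p)_t=kp\,e^{kp\rho t}Lu$, the integral $\int_Nu^p=\int_N\vphi^{5/2}$ is bounded for $t\geq0$. Lemma \ref{lemlocal} applies with $s=5/2>2$.
\end{proof}

\begin{prop}\label{propcone}
Let $u$ be a solution on $M$ with $\int_Nh>0$. Then $M_-$ is conical. The limit cone has positive scalar curvature unless $R\equiv0$.
\end{prop}

\begin{proof}
We have $Lu\geq0$ and $u\geq e^{-k\rho t}h^{k/2}$. The weak Harnack inequality \cite[Theorem 8.18]{GT} on unit slabs gives $u\geq ce^{-k\rho t}$. With \eqref{mono}, this shows that the flow \eqref{flow} is bounded above and below on compact subsets of $M$, uniformly for $-1\leq\tau<0$. Its equation is therefore locally uniformly parabolic. By the Krylov--Safonov and Schauder estimates \cite{Lieberman} it extends smoothly to $\tau=0$, where the metric is $e^{-2\rho t}hg_0$. So $M_-$ is conical.

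Along the flow the scalar curvature is non-negative and satisfies $\partial_\tau R=(n-1)\Delta_{g(\tau)}R+R^2$. By the strong maximum principle, it is positive at $\tau=0$ unless it vanishes identically.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thmexist}]
If $R\equiv0$, then $g$ is a $\rho$-cone, which is incomplete. So a complete shrinker has $R>0$, by Proposition \ref{proppos} and the strong maximum principle for \eqref{eqR}. If $h=0$ almost everywhere, then $M_-$ is cylindrical by Proposition \ref{propbound} and Lemma \ref{lemend}. Otherwise Proposition \ref{propcone} applies. This proves the first assertion and $(2)\Rightarrow(1)$. The implication $(3)\Rightarrow(2)$ is clear. For a product metric,
\[
L(e^{-k\rho t}b)=e^{-k\rho t}\big(-a\bar\Delta+\bar R-(n-1)(n-2)\rho^2\big)b,
\]
and this is positive for some $b(y)>0$ exactly when $\lambda>(n-1)(n-2)\rho^2$.

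It remains to prove $(1)\Rightarrow(3)$. Write the given cone as $\hat g=\hat u^{2/k}g_0$ with $\hat u=e^{-k\rho t}b(y)$, and let $\hat R>0$ be its scalar curvature. For $u=z\hat u$, equation \eqref{pde} becomes
\begin{equation}\label{eqz}
-a\Delta_{\hat g}z+\hat Rz=k^{-1}z^{p-1}z_t,
\end{equation}
and $R=z_t/(kz)$. Fix $K>0$.

\textsc{Step 1.} We solve \eqref{eqz} on $M_T=[-T,T]\times N$ subject to
\[
z_t(-T,\cdot)=0,\qquad z(T,\cdot)\text{ is constant},\qquad\max_Nz(0,\cdot)=K .
\]
For $\zeta\in C^1(M_T)$ consider the linear problem
\[
-a\Delta_{\hat g}z+\hat Rz=k^{-1}|\zeta|^{p-1}z_t,\qquad z_t(-T,\cdot)=0,\quad z(T,\cdot)=1 .
\]
Since $\hat R>0$ and $\partial_t$ is transverse to the boundary, it has a unique solution, which is positive \cite[Chapters 3 and 6]{GT}. By the Schauder estimates, $\mathcal T\zeta=Kz/\max_Nz(0,\cdot)$ is a continuous compact map of $C^1(M_T)$ into itself. By the Leray--Schauder theorem \cite[Theorem 11.3]{GT}, it has a fixed point provided that the solutions of $\zeta=s\mathcal T\zeta$, $0<s\leq1$, are bounded in $C^1$.

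Such a $\zeta$ is a smooth positive solution of \eqref{eqz} with $\zeta(0,\cdot)\leq K$. Its maximum is its constant value at $t=T$. So $R\geq0$ at $t=T$, while $R=0$ at $t=-T$. By \eqref{eqR}, $R$ has no negative interior minimum. Hence $\zeta_t\geq0$, and $\zeta\leq K$ for $t\leq0$. In particular $A(-T)$ and $\ell(-T)$ are bounded above, and $\ell'(-T)=-k\rho$. Integrating \eqref{log} twice bounds $\ell(T)$ from above, and so it bounds $\max\zeta$. Linear estimates now give the $C^1$ bound. Let $z_T$ be a fixed point.

\textsc{Step 2.} We let $T\to\infty$. Since $u_T=z_T\hat u$ is a multiple of $b$ at $t=T$, its energy satisfies
\[
E\geq E(T)\geq\inf_{s>0}\int_N\Big(\frac{\rho\,(sb)^{p+1}}{p+1}-\frac{s^2}2\big(a|\bar\nabla b|^2+R_0b^2\big)\Big)=:-C_0,
\]
where $C_0$ depends on neither $T$ nor $K$. From $z_T\leq K$ on $t\leq0$ we get $E(-1)\leq C(K)$ for $T\geq2$. By \eqref{energy}, $\partial_t\vphi^{n/2}$ is then bounded in $L^2([-1,T]\times N)$. Hence $V(t)\leq C(K)(1+t)$ for $0\leq t\leq T$, and Lemma \ref{lemlocal} shows that the $u_T$ are locally uniformly bounded. By the Harnack inequality, a subsequence converges smoothly to a solution $u=z\hat u$ on $M$ with $\max_Nz(0,\cdot)=K$ and $E\geq-C_0$.

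\textsc{Step 3.} If $h=0$ almost everywhere, Proposition \ref{propbound}(2) bounds $K$ in terms of $g_0$, $\rho$ and $b$. We choose $K$ larger than this bound. Then $M_-$ is conical by Proposition \ref{propcone}. By Proposition \ref{propbound}(1), $u$ is bounded on $M_+$. If $M_+$ were not cylindrical, Lemma \ref{lemend} with $B=e^{-\kappa t}\hat u$ and small $\kappa>0$ would give $z\to0$ as $t\to+\infty$. This contradicts $z_t\geq0$. So $M_+$ is cylindrical, $\inf_M\vphi>0$, and $g$ is complete.
\end{proof}

\subsection{The case of an Einstein fiber}

The proof of Theorem \ref{thmunique} uses a comparison function of two variables $(s,d)\in\Real\times[0,\pi]$. Fix $\eps>0$ and define $\Omega\geq0$ and $\nu\geq0$ by
\[
\cosh\Omega=\cosh s+\eps(\cosh s-\cos d),\qquad2\nu^2=\cosh s-\cos d .
\]
Write $\Ch=\cosh\Omega$ and $\Sh=\sinh\Omega$. Away from the origin, let
\[
e_1=\nu^{-1}\big(\sinh\tfrac s2\cos\tfrac d2,\ \cosh\tfrac s2\sin\tfrac d2\big),
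\]
and complete it to an orthonormal basis $e_1,e_2$ of the $(s,d)$-plane. For a smooth function $\Psi$ of $s$ and $\cos d$, let $\Psi_{ii}=\Hess\Psi(e_i,e_i)$, where derivatives are taken in the flat $(s,d)$-plane. Define
\begin{align*}
\mathcal B\Psi&=2(\Ch+1)\Psi_{11}+2(\Ch-1)\Psi_{22}+2(n-2)(\Ch\cos d-1)\frac{\Psi_d}{\sin d},\\
\mathcal G[\Psi]&=\mathcal B\Psi+(n-2)\Sh\,(1-|\nabla\Psi|^2).
\end{align*}
Here $\Psi_d/\sin d$ is the derivative with respect to $-\cos d$, so it is also defined for $d=0$ and $d=\pi$.

\begin{lem}\label{lemomega}
For every $s_0>0$ there is $\mu>0$ such that $w=\Omega+\nu^2+\cosh\mu s-1$ satisfies $\mathcal G[\Omega-\delta w]\leq-\delta$ for all $\delta>0$, wherever $|s|\leq s_0$ and $\nu>0$.
\end{lem}

\begin{proof}
We have $\nabla\Ch=((1+\eps)\sinh s,\eps\sin d)$, which gives
\[
|\nabla\Ch|^2=\Sh^2+2\eps(\Ch\cos d-1),\qquad
\langle\nabla\Ch,\nu e_1\rangle=(\Ch-1)\cosh\tfrac s2\cos\tfrac d2 .
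\]
From these one checks that the matrix
\[
\Sh^3\Hess\Omega=\Sh^2\Hess\Ch-\Ch\,\nabla\Ch\otimes\nabla\Ch
\]
has trace $\Lambda=4\eps(1+\eps)\nu^2$, and has $e_1$ as an eigenvector with eigenvalue $-(\Ch-1)\Lambda/2$. Thus $(\Ch+1)\Omega_{11}+(\Ch-1)\Omega_{22}=0$. Since $\Omega_d/\sin d=\eps/\Sh$, the formula for $|\nabla\Ch|^2$ now shows that $\mathcal G[\Omega]=0$. Consequently
\[
\mathcal G[\Omega-\delta w]\leq-\delta\mathcal Aw,\qquad\text{where }\ \mathcal Aw=\mathcal Bw-2(n-2)\langle\nabla\Ch,\nabla w\rangle .
\]

For $|s|\leq s_0$ we have $\mathcal A\Omega=-(n-2)\Sh(1+|\nabla\Omega|^2)=O(\nu)$. Also $\mathcal A\nu^2$ is bounded and tends to $2$ at the origin. So $\mathcal A(\Omega+\nu^2)$ is bounded, and is at least $1$ near the origin. Finally,
\[
\mathcal A\cosh\mu s=\alpha\mu^2\cosh\mu s-2(n-2)(1+\eps)\mu\sinh s\sinh\mu s,
\]
where
\[
\alpha=2(\Ch-1)+4\nu^{-2}\sinh^2\tfrac s2\cos^2\tfrac d2 .
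\]
Since $\Ch-1\geq2\eps\nu^2$, we have $\alpha\geq c|s|$. This follows from the arithmetic-geometric mean inequality if $d\leq\pi/2$, and from $\alpha\geq2\eps$ otherwise. For large $\mu$ we get $\mathcal A\cosh\mu s\geq\alpha\mu^2/2\geq2\eps\mu^2\nu^2$, and therefore $\mathcal Aw\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmunique}]
By Proposition \ref{proppos}, $\bar R>0$. The rescaling $(t,\bar g,g,\rho)\mapsto(ct,c^2\bar g,cg,\rho/c)$ preserves \eqref{soliton}, so we may assume that $\operatorname{Ric}_{\bar g}=(n-2)\bar g$. Then $\operatorname{diam}N\leq\pi$, with equality only for the unit sphere \cite{Cheng}. The function $f=-\log\vphi$ satisfies
\begin{equation}\label{eqf}
\frac{\vphi^2R}{n-1}=2\Delta f+(n-2)(1-|\nabla f|^2),\qquad R=\rho-f_t .
\end{equation}
For points $x_i=(t_i,y_i)$, $i=1,2$, put $s=t_1-t_2$ and $d=\operatorname{dist}_{\bar g}(y_1,y_2)$. We write $f_i$, $\vphi_i$, $R_i$ for values at $x_i$.

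By Proposition \ref{propbound} and Lemma \ref{lemend}, $M_+$ is cylindrical. By Theorem \ref{thmexist}, either $M_-$ is cylindrical, or it is conical and $\rho<1$. In both cases $|\nabla f|$ is bounded, and there is $s_0>0$ with $|f_1-f_2|\leq|s|$ whenever $|s|\geq s_0$. Hence
\[
\eps=\sup_{x_1\neq x_2}\frac{\cosh(f_1-f_2)-\cosh s}{\cosh s-\cos d}<\infty .
\]

\textsc{Step 1.} We show that $\eps\leq0$. Suppose not, and define $\Omega$ and $w$ with this $\eps$, so that $|f_1-f_2|\leq\Omega$. Take $\delta\in(0,1)$ so small that $\Psi=\Omega-\delta w$ is increasing in $d$ for $|s|\leq s_0$ and exceeds $s_0$ for $|s|=s_0$. We claim that
\begin{equation}\label{claim}
f_1-f_2\leq\Psi(s,d)\qquad\text{for }|s|\leq s_0 .
\end{equation}
Given this, symmetry yields $|f_1-f_2|\leq(1-\delta)\Omega$ for $|s|\leq s_0$. By convexity of $\cosh$, the supremum defining $\eps$ is then at most $(1-\delta)\eps$, which is absurd.

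If \eqref{claim} fails, then for all small $\eta>0$ the function
\[
f_1-f_2-\Psi(s,d)-\eta\sqrt{1+t_1^2}
\]
attains a positive maximum on $\{|s|\leq s_0\}$, at a pair with $x_1\neq x_2$ and $|s|<s_0$. The constants below do not depend on $\eta$. Translating both points in $t$ and using \eqref{eqf} gives $R_1-R_2=-\eta t_1(1+t_1^2)^{-1/2}$. This is non-negative if $t_1\leq0$, and $\vphi_1\vphi_2$ is bounded if $t_1\geq0$. Since $R\geq0$ and $\vphi_2\leq e^\Omega\vphi_1$, we conclude that
\begin{equation}\label{lower}
e^{\Omega}\vphi_1^2R_1-e^{-\Omega}\vphi_2^2R_2\geq\vphi_1\vphi_2(R_1-R_2)\geq-C\eta .
\end{equation}

Suppose first that $0<d<\pi$, and let $\gamma$ be a minimizing unit speed geodesic from $y_2$ to $y_1$. Because $\Psi$ increases in $d$, we still have a local maximum if the distance is replaced by the length of a variation of $\gamma$. First variations give $|\nabla f|^2(x_i)=|\nabla\Psi|^2+O(\eta)$. We next use $n$ variations in which $x_1$ and $x_2$ move along geodesics with speeds $e^{\Omega/2}$ and $e^{-\Omega/2}$.

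For the first two, identify the span of $\partial_t$ and $\gamma'$ with the $(s,d)$-plane. Move $(x_1,x_2)$ in the directions $(e_1,-e_1)$ and $(e_2,e_2)$. The second derivatives of $\Psi$ are $2(\Ch+1)\Psi_{11}$ and $2(\Ch-1)\Psi_{22}$.

For the others, take parallel orthonormal fields $E_1,\dots,E_{n-2}$ normal to $\gamma$ in $N$. Use the variation fields $jE_i$, where $j''+j=0$, $j(0)=e^{-\Omega/2}$ and $j(d)=e^{\Omega/2}$. The first variations of length vanish. By the Einstein condition, the second variations add up to
\[
(n-2)\int_0^d\big((j')^2-j^2\big)=2(n-2)\frac{\Ch\cos d-1}{\sin d}.
\]
Summing the $n$ second derivative inequalities gives
\begin{equation}\label{upper}
e^{\Omega}\Delta f(x_1)-e^{-\Omega}\Delta f(x_2)\leq\mathcal B\Psi+C\eta .
\end{equation}

If $d=0$, or if $d=\pi$ and so $N=\sph^{n-1}$, then $\cos d$ is smooth near $(y_1,y_2)$. The gradient identities and the first two variations are unchanged, with any geodesic through $y_2$ as $\gamma$. For each of the other $n-2$ directions, move both points along one geodesic, in the same sense if $d=0$ and in opposite senses if $d=\pi$. The second derivative of $-\cos d$ is then $2(\Ch\cos d-1)$, so \eqref{upper} holds again.

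Together, \eqref{eqf}, \eqref{lower} and \eqref{upper} give $\mathcal G[\Psi]\geq-C\eta$. For small $\eta$ this contradicts Lemma \ref{lemomega}. Hence $\eps\leq0$.

\textsc{Step 2.} Taking $s=0$ in the definition of $\eps$ shows that $\vphi$ depends only on $t$. So $X$ is the $g$-gradient of $\int\vphi^2\df t$. If $M_-$ is cylindrical, then $\vphi^2\to\bar R/\rho$ at both ends, by the proof of Lemma \ref{lemend}. Then $E$ is constant, and so is $\vphi$.

If $M_-$ is conical, then $\bar R>(n-1)(n-2)\rho^2$ by Theorem \ref{thmexist}, and uniqueness follows as in \cite{He}. Near $t=-\infty$ we can write $u_t=v(u)$ with $v(u)/u\to-k\rho$ as $u\to\infty$. For two such solutions, \eqref{pde} gives
\[
a(v_1-v_2)'=\frac{\rho u^p-\bar Ru}{v_1v_2}\,(v_1-v_2).
\]
Unless it vanishes, $|v_1-v_2|$ grows at least like $\exp(cu^{p-1})$, which is impossible. So the two solutions differ by a translation.
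\end{proof}

\subsection{Non-gradient shrinkers on the round cylinder}

Let $n\geq4$ and let $N$ be the unit sphere in $\Real^n$. We start from a solution that does not depend on $t$ and is singular over the poles. For $n\geq5$ it is a multiple of the metric of $\mathbb H^2\times\sph^{n-2}$, and for $n=4$ it has the logarithmic singularity studied by Aviles \cite{Aviles}. We obtain barriers by replacing the singularities with shrinking caps, modeled on the Barenblatt solutions of the fast diffusion equation \cite{Vazquez}.

\begin{proof}[Proof of Theorem \ref{thmexample}]
Put $\sigma=e^{2\rho t}$ and $\vphi^{-2}=P=\frac{\rho}{n-1}\sigma\Pi$, and let
\[
\mathcal R[\Pi]=n-2+\bar\Delta\log\Pi-\tfrac{n-2}4|\bar\nabla\log\Pi|^2 .
\]
The first formula in \eqref{eqf} holds for any $\vphi$. It gives $R-\rho-\vphi_t/\vphi=\rho\sigma\mathcal E$, where
\begin{equation}\label{eqE}
\mathcal E=\Pi\,\mathcal R[\Pi]+\partial_\sigma\log\Pi+\Pi\Big((\log P)_{tt}-\tfrac{n-2}4(\log P)_t^2\Big).
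\end{equation}
So $u$ is a supersolution of \eqref{pde} if $\mathcal E\geq0$, and a subsolution if $\mathcal E\leq0$. In Steps 1--3 all constants depend only on $n$. Set $\iota=1$ if $n=4$ and $\iota=0$ otherwise.

\textsc{Step 1. The singular solution.} The function $x=1-y_n^2$ satisfies $\bar\Delta x=2n(1-x)-2$ and $|\bar\nabla x|^2=4x(1-x)$. We look for $F(x)=xG(x)$, smooth on $(0,1]$, with $F\mathcal R[F]=1$. For $n\geq5$ we take $G=1/(n-4)$. For $n=4$ the substitution $x=\cosh^{-2}r$ leads to
\[
G_{rr}+\tanh r\,G_r=1+\frac{3G_r^2}{2G}.
\]
We take the even solution with $G=8$ at $r=0$. As long as $0\leq G_r\leq2$, the right side lies in $[1,\frac74]$, and integrating $(\cosh r\,G_r)_r$ gives $\tanh r\leq G_r\leq\frac74\tanh r$. So these bounds hold for all $r\geq0$, and $G_{rr}$ is bounded. As a function of $x$, $G$ is smooth on $(0,1]$ and
\begin{equation}\label{G}
G\geq8,\qquad-1\leq xG'\leq-\tfrac12,\qquad|x^2G''|\leq C\qquad(n=4).
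\end{equation}
In all dimensions $J=xF'/F$ satisfies $1-\iota/8\leq J\leq1$ and $|J-1|+|xJ'|\leq C\iota/G$.

\textsc{Step 2. The barriers.} For a small $\eps_0>0$, define $\eps(S)$ and $m(S)$ on $S\geq\frac12$ by
\[
S\eps'=-m\eps,\qquad m=(n+2)G(\eps),\qquad\eps(\tfrac12)=\eps_0 .
\]
For $n\geq5$ we have $m=\frac{n+2}{n-4}$ and $\eps=\eps_0(2S)^{-m}$. For $n=4$, \eqref{G} gives $3m\leq Sm'\leq6m$ and
\[
3(2S)^3\log(1/\eps_0)\leq m\leq48+6\log(1/\eps),\qquad\eps\leq\eps_0(2S)^{-48}.
\]
Let $\kappa=1+1/n$. In both cases
\begin{equation}\label{small}
\delta_0:=\sup_{S\geq1/2}S^\kappa\big(m^3\eps+m\eps^{1/4}S^{-1}+\iota m^{-1/2}\big)\longrightarrow0\quad\text{as }\eps_0\to0 .
\end{equation}
For $0<\rho\leq\eta\leq\frac12$ and either choice of sign, put
\begin{gather*}
S=1+\sigma\pm\eta(1+\sigma)^{1-\kappa},\qquad D=x+\eps(S)(1-x),\\
w=\eta D^{1/4}/S,\qquad\Pi_\pm=S^{-1}F(D)\,e^{\mp w}.
\end{gather*}
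The corresponding functions $u_\pm$ are smooth and positive on $M$. Since $F$ increases and $\eps$ decreases, we have $u_-\leq u_+$.

\textsc{Step 3. The sign of $\mathcal E$.} Let $\xi=\eps/D\in(0,1]$, and evaluate $F$, $G$, $J$ at $D$. Then $c\leq G\leq m$ and $w\leq2\eta$. Also
\[
\bar\Delta D=2n(1-D)-2+2\eps,\qquad|\bar\nabla D|^2=4(D-\eps)(1-D).
\]
The equation for $F$ therefore gives
\begin{align*}
F\mathcal R[F(D)]&=1+2\eps GJ+4\xi G(1-D)\big(J+\tfrac{n-2}4J^2-DJ'\big)\\
&=1+(n+2)G\xi+O(\iota\xi+m\eps).
\end{align*}
Similarly $F|\bar\nabla w|^2=O(Gw^2)$, and
\[
F\big(-\bar\Delta w+\tfrac{n-2}2\langle\bar\nabla\log F,\bar\nabla w\rangle\big)=(H+O(\xi))\,Gw,
\]
where
\[
H=\tfrac14\big(1+D+2(n-2)(J-1)(1-D)\big)\in[\tfrac18,\tfrac12].
\]
By \eqref{G}, $0\leq m-(n+2)G\leq6\iota\log(1/\xi)$. So both $(m-(n+2)G)\xi$ and $m\xi(J-1)$ are $O(\iota\xi^{1/2})$. Put
\[
Z=\iota\xi^{1/2}+m^3\eps+m\xi w+\eta Gw .
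\]
The formulas above show that the first term of \eqref{eqE} satisfies
\[
S\,\Pi_\pm\mathcal R[\Pi_\pm]=1+m\xi\mp w\pm HGw+O(Z).
\]
Since $S\partial_S\log D=-m\xi(1-x)=-m\xi+O(m\eps)$, the second term satisfies
\[
S\,\partial_\sigma\log\Pi_\pm=-S_\sigma(1+m\xi\mp w)+O(Z).
\]
For the third term, $\log P$ equals $\log(\sigma/S)+\log F(D)\mp w$ up to a constant. Using $\partial_t=2\rho\sigma\partial_\sigma$ and $Sm'=O(m)$, we get $\partial_t^i\log P=O(\rho^i(S^{-1}+m^i\xi))$ for $i=1,2$. So $S$ times the third term is $O(\rho^2GD/S+m^3\eps)$, which is $O(Z)$ because $\rho\leq\eta$.

Now $1-S_\sigma=\pm\frac\eta n(1+\sigma)^{-\kappa}$, and $S$ is comparable to $1+\sigma$. Furthermore $\xi^{1/2}\leq m^{-1/2}(1+m\xi)$ and $\xi w\leq\eps^{1/4}/S$. Adding the three terms gives
\[
\pm S\mathcal E\geq(c\eta-C\delta_0)\,S^{-\kappa}(1+m\xi)+\big(\tfrac18-C\eta\big)Gw .
\]
Fix $\eta$ small and set $\rho_n=\eta$. By \eqref{small}, the right side is positive if $\eps_0$ is small. Then $u_+$ is a supersolution and $u_-$ is a subsolution.

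\textsc{Step 4. The solution.} Let $[u]=\max(u_-,\min(u,u_+))$. By Schauder's fixed point theorem, the equation
\[
Lu=\rho[u]^p+k^{-1}[u]^{p-1}u_t
\]
has a classical solution on $[-T,T]\times N$ with boundary values $u_-$. At a positive maximum of $u-u_+$ we would have $L(u-u_+)\leq0$, which is impossible since $R_0>0$. So $u\leq u_+$, and likewise $u\geq u_-$. Letting $T\to\infty$ along a subsequence, we obtain a solution of \eqref{pde} on $M$ with $u_-\leq u\leq u_+$.

For both barriers $\vphi^2$ is comparable to $(1+\sigma^{-1})/F(D)$, and $F(D)\leq F(1)$. So the solution has $\inf\vphi>0$, and $g$ is complete. Since $\vphi$ is unbounded on $M_-$, this end is conical by Theorem \ref{thmexist}. Over the equator $D=1$, so $\vphi$ is bounded there for $t\geq0$. Over the poles $D=\eps\to0$, so $\vphi\to\infty$ as $t\to+\infty$. In particular the one-form $g(X,\cdot)=\vphi^2\df t$ is not closed.
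\end{proof}

\begin{rem}
These metrics are not gradient solitons for any other vector field either. Their scalar curvature is not constant, so by \cite{CSZ} such a metric would be a warped product \eqref{warped}. By conformal flatness its closed, simply connected fiber would be a round sphere, and its isometry group would contain $SO(n)$. The identity component of the conformal group of the cylinder is $\Real\times SO(n)$, so $\vphi$ would depend only on $t$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.

\bibitem{AX} B. Andrews and C. Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, arXiv:1808.09615.

\bibitem{Aviles} P. Aviles, \emph{Local behavior of solutions of some elliptic equations}, Comm. Math. Phys. \textbf{108} (1987), 177--192.

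\bibitem{BC} Ph. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{CSZ} H.-D. Cao, X. Sun and Y. Zhang, \emph{On the structure of gradient Yamabe solitons}, Math. Res. Lett. \textbf{19} (2012), 767--774.

\bibitem{Cheng} S.-Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. \textbf{143} (1975), 289--297.

\bibitem{DPKS} P. Daskalopoulos, M. del Pino, J. King and N. Sesum, \emph{Type I ancient compact solutions of the Yamabe flow}, arXiv:1509.08803.

\bibitem{DS} P. Daskalopoulos and N. Sesum, \emph{The classification of locally conformally flat Yamabe solitons}, Adv. Math. \textbf{240} (2013), 346--369.

\bibitem{Ferrand} J. Ferrand, \emph{The action of conformal transformations on a Riemannian manifold}, Math. Ann. \textbf{304} (1996), 277--291.

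\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{He} C. He, \emph{Gradient Yamabe solitons on warped products}, arXiv:1109.2343.

\bibitem{HP} M. A. Herrero and M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. \textbf{291} (1985), 145--158.

\bibitem{JLX} Q. Jin, Y. Y. Li and H. Xu, \emph{Symmetry and asymmetry: the method of moving spheres}, arXiv:math/0703808.

\bibitem{Lieberman} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Maeta} S. Maeta, \emph{Complete gradient Yamabe solitons}, arXiv:2610.21078.

\bibitem{Vazquez} J. L. V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford Univ. Press, 2006.

\bibitem{Ye} R. Ye, \emph{Global existence and convergence of Yamabe flow}, J. Differential Geom. \textbf{39} (1994), 35--50.

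\end{thebibliography}

\end{document}
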